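\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{Fault-free tilings of boxes in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tiling of a box is fault-free if no hyperplane separates it into two smaller tiled boxes. Graham determined the rectangles that have a fault-free tiling by a given rectangular tile, and asked what happens in higher dimensions. We answer his question in every dimension $d\geq 3$ for every brick whose edges have lengths $1$ and $k$. This family includes dominoes, straight bars and square slabs. Beyond the evident size and divisibility conditions, there are three families of exceptional boxes when the brick has one unit edge, one family when it has two, and none when it has three or more. We also show that, for any finite set of integer bricks other than a single cube, every sufficiently large tileable box has a fault-free tiling.
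\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A fault in a tiling of a rectangle is a line that crosses the rectangle without cutting any tile. Splitting a tiling along its faults reduces it to fault-free pieces, so it is natural to ask which rectangles carry such pieces. For dominoes, Golomb's book \cite{Golomb} gives the counting argument showing that every tiling of the $6\times 6$ square has a fault. Graham \cite{Graham} solved the problem for an arbitrary $p\times q$ tile; see also Robinson \cite{Robinson}. Montelius \cite{Montelius} later treated dominoes on cylinders, tori and M\"obius strips.

In higher dimensions, much is known about the existence of tilings when faults are allowed. De Bruijn \cite{deBruijn} found the boxes that can be tiled by a harmonic brick, that is, a brick in which each edge length divides the next. For general bricks, Katona and Sz\'asz \cite{KS} and Barnes \cite{Barnes} described the tileable boxes whose sides are all sufficiently large. De Bruijn and Klarner \cite{dBK} proved a finite basis theorem for tileable boxes.

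Graham's paper ends with several questions, among them what happens in three or more dimensions. We have not found this question answered in the literature, although individual small cases may be familiar from puzzles.

A \emph{box} is a set $B=[0,n_1]\times\cdots\times[0,n_d]$ with positive integer sides $n_i$. Bricks have integer edges and may be placed in any axis-parallel orientation. Every vertex of a tiling of $B$ then has integer coordinates. By a \emph{plane} of $B$ we mean a hyperplane $x_i=t$, where $t$ is an integer with $0<t<n_i$. A tile \emph{cuts} a plane if the plane meets its interior. A \emph{fault} is a plane that no tile cuts, and a tiling with no fault is \emph{fault-free}.

\begin{problem}[Graham]
Given a brick in dimension $d\geq 3$, determine the boxes that have a fault-free tiling by that brick.
\end{problem}

Fix an integer $k\geq 2$. For $1\leq u\leq d-1$, a tiling has \emph{type} $(d,u)$ if each tile has $u$ edges of length $1$ and $d-u$ edges of length $k$. Up to scaling, this covers every brick with two edge lengths, one of which divides the other. Tiles of type $(d,d-1)$ are called \emph{bars}. Our main result is the following classification.

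\begin{theorem}\label{thm:main}
Let $d\geq 3$ and $1\leq u\leq d-1$, and let $B$ be a box with all sides at least $2$. Then $B$ has a fault-free tiling of type $(d,u)$ if and only if every side is at least $k$, at least $d-u$ sides are divisible by $k$, and none of the following holds:
\begin{enumerate}
\item[(E1)] $u\leq 2$ and at most one side exceeds $k$;
\item[(E2)] $u=1$, exactly two sides exceed $k$, and one of them is at most $2k$;
\item[(E3)] $u=1$, exactly three sides exceed $k$, and they are $2k,2k,m$ with $m<2k$.
\end{enumerate}
\end{theorem}

A side of length $1$ can be deleted together with a unit edge of the brick, so nothing is lost by excluding such sides.

\begin{example}
Consider bars in a box whose sides are all at least $k$, with one side divisible by $k$. In three dimensions, a fault-free tiling exists unless the box is $k\times k\times n$. In four or more dimensions one always exists. In particular, the $2\times3\times3$ box has a fault-free domino tiling, and the planar $6\times6$ exception has no counterpart in higher dimensions.
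\end{example}

\begin{example}
For the $2\times2\times1$ slab, the boxes $2\times5\times6$, $4\times4\times4$ and $3\times4\times6$ have fault-free tilings. Every tiling of $2\times4\times n$ or of $3\times4\times4$ has a fault.
\end{example}

For other bricks, and for several bricks used together, we solve the problem for all large boxes.

\begin{theorem}\label{thm:large}
Let $d\geq3$, and let $\mathcal B$ be a finite set of bricks whose edge lengths have greatest common divisor $1$ and are not all equal to $1$. There is a constant $C=C(\mathcal B)$ such that every box with all sides at least $C$ that can be tiled by $\mathcal B$ has a fault-free tiling by $\mathcal B$.
\end{theorem}

After scaling, the only excluded case is a single cube, for which the conclusion is false. We do not classify the small boxes for a general brick.

We use two earlier classifications, each in a special case.

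\begin{theorem}[de Bruijn \cite{deBruijn}]\label{thm:debruijn}
A box has a tiling of type $(d,u)$ if and only if at least $d-u$ of its sides are divisible by $k$.
\end{theorem}

\begin{theorem}[Graham \cite{Graham}]\label{thm:graham}
An $a\times b$ rectangle with $a,b\geq2$ has a fault-free tiling by $k\times1$ bars if and only if $k$ divides $a$ or $b$, both $a$ and $b$ exceed $2k$, and $(k,a,b)\neq(2,6,6)$.
\end{theorem}

Section~\ref{sec:faults} shows that each of (E1)--(E3) forces a fault. Section~\ref{sec:enlarge} gives operations that lengthen a side or add a dimension without creating a fault. Section~\ref{sec:small} constructs the tilings to which these operations are applied, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:large}, which is independent of the others, proves Theorem~\ref{thm:large}.

\section{Boxes that force a fault}\label{sec:faults}

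A tile is \emph{thin} or \emph{long} in direction $i$ according as its edge in that direction has length $1$ or $k$. A \emph{cell} is a unit cube with integer vertices. In a box $B'\times[0,n]$, the \emph{footprint} of a tile is its projection to $B'$, regarded as a set of cells. The $t$th \emph{layer} is $B'\times[t-1,t]$.

\subsection{Propagation from the first layer}

The next lemma says that a partition respected by the first layer is respected until the first fault.

\begin{lemma}\label{lem:propagate}
Consider a tiling of $B'\times[0,n]$ by boxes that are thin or long in the last direction, with no fault perpendicular to that direction. Suppose the cells of $B'$ are partitioned into classes so that:
\begin{enumerate}
\item every footprint either lies in one class or meets every class;
\item if a tile is thin in the last direction and its footprint lies in a class, then the footprint is the whole class;
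\item the footprint of each tile meeting the first layer lies in one class.
\end{enumerate}
Then every footprint lies in one class.
\end{lemma}

\begin{proof}
For a cell $p$ of $B'$, let $\nu_p(t)$ be the number of thin tiles that lie over $p$ and below height $t$. All other tiles over $p$ have length $k$. Hence the column over $p$ has a tile boundary at height $t$ if and only if
\begin{equation}\label{eq:phase}
\nu_p(t)\equiv t\pmod k.
\end{equation}

Let $\sigma$ be a tile that starts at height $t>0$, and assume the conclusion for all tiles that start lower. By (2), $\nu_p(t)$ depends only on the class of $p$. If the footprint of $\sigma$ met every class, then \eqref{eq:phase} would hold for one cell in each class, and so for all cells. There would then be a fault at height $t$. By (1), the footprint of $\sigma$ lies in one class. The lemma follows by induction on $t$, with (3) as the base case.
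\end{proof}

\begin{proposition}\label{prop:tube}
For $d\geq3$ and $n\geq k$, every tiling of type $(d,2)$ of $[0,k]^{d-1}\times[0,n]$ has a fault.
\end{proposition}

\begin{proof}
Suppose the tiling is fault-free. We may assume that the first layer contains a tile $\tau$ that is thin in direction $d$. For $n>k$ this holds because otherwise $x_d=k$ is a fault. For $n=k$, permute the coordinates so that the tile at the origin is thin in direction $d$.

Let $i$ be the other thin direction of $\tau$. Take as classes the $k$ slabs $c\leq x_i\leq c+1$ of $[0,k]^{d-1}$. A footprint lies in one class if its tile is thin in direction $i$, and meets every class otherwise. A tile that is thin in both directions $i$ and $d$ is long in all others, so its footprint is a whole class. In particular, the footprint of $\tau$ is a class, and the other tiles meeting the first layer avoid that class.

Lemma~\ref{lem:propagate} now shows that every tile is thin in direction $i$. Thus $x_i=1$ is a fault, a contradiction.
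\end{proof}

For bars alone, the structure found in the next proof is due to Aggarwal and Ram \cite[Lemma~4]{AR} when $a<2k$, and the case $a=2k$ is described by Aggarwal, Koley and Ram \cite{AKR}. We need to allow square tiles as well.

\begin{proposition}\label{prop:strip}
If $k<a\leq2k$ and $b>k$, then every tiling of $[0,a]\times[0,b]$ by $k\times1$, $1\times k$ and $k\times k$ tiles has a fault.
\end{proposition}

\begin{proof}
Suppose the tiling is fault-free. Since $x_2=k$ is cut, the first layer contains a tile that is thin in direction $2$. Its footprint $I$ consists of $k$ cells of $[0,a]$. Take $I$ and its complement as the two classes. Both are nonempty and have at most $k$ cells, so the hypotheses of Lemma~\ref{lem:propagate} hold. Therefore no footprint meets both classes. An endpoint of $I$ in the interior of $[0,a]$ then gives a fault.
\end{proof}

\subsection{The $2k\times2k\times m$ box}

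\begin{lemma}\label{lem:ell}
Consider a tiling of $[0,2k]^2\setminus(k,2k]^2$ by $k\times1$, $1\times k$ and $k\times k$ tiles. The lines $x=k$ and $y=k$ are not both cut.
\end{lemma}

\begin{proof}
A tile of width $1$ to the right of $x=k$ occupies all of the lowest $k$ rows. These rows therefore contain equally many such tiles. Applying \eqref{eq:phase} from the right-hand side, we see that if $x=k$ is cut in one of these rows, then it is cut in all of them. In that case the tile covering the cell $[k-1,k]^2$ cuts $x=k$. By symmetry, if $y=k$ is cut, then the same tile cuts $y=k$. A tile cutting both lines would enter the missing quadrant.
\end{proof}

\begin{proposition}\label{prop:lowbox}
If $k<m<2k$, then every tiling of $[0,2k]^2\times[0,m]$ by $k\times k\times1$ slabs and $k\times k\times k$ cubes has a fault.
\end{proposition}

\begin{proof}
Use coordinates $x,y,z$. Call a tile \emph{flat} if it is thin in the $z$-direction, and \emph{tall} otherwise. The footprint of a flat tile is a $k\times k$ square. Let $c(Q)$ be the number of flat tiles with footprint $Q$. Each column meets $m$ or $m-k$ flat tiles, so
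\[
\sum_Q c(Q)\,\mathbf 1_Q\equiv m\sum_{Q\text{ a quadrant}}\mathbf 1_Q\pmod k,
\]
where the quadrants are those of $[0,2k]^2$. The functions $\mathbf 1_Q$ are linearly independent over $\mathbb Z/k\mathbb Z$, since distinct squares have distinct lexicographically first cells. As $0\leq c(Q)\leq m<2k$, it follows that $c(Q)\in\{m-k,m\}$ for a quadrant, and $c(Q)\in\{0,k\}$ for every other square.

Call a tile \emph{regular} if it is flat and its footprint is a quadrant. For a quadrant $Q$, let $S(Q)$ be the set of layers that contain no regular tile over $Q$. Then $|S(Q)|\in\{0,k\}$. If $F$ is the footprint of an irregular tile, then the irregular tiles with footprint $F$ occupy at least $k$ layers. Hence:
\begin{quote}
$(*)$\quad The irregular tiles with footprint $F$ occupy exactly the layers in $S(Q)$, for every quadrant $Q$ that meets $F$.
\end{quote}

Suppose the tiling is fault-free. The tiles that cut $x=k$ or $y=k$ are irregular. By $(*)$, two horizontally adjacent quadrants have the same nonempty set $S(Q)$, and so do two vertically adjacent quadrants. These two pairs share a quadrant, so three quadrants have a common set $S$.

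The planes $z=1$ and $z=m-1$ are cut by tall tiles occupying the layers $\{1,\ldots,k\}$ and $\{m-k+1,\ldots,m\}$. These two sets are different. By $(*)$, the fourth quadrant $Q_4$ therefore has $S(Q_4)\neq S$.

Fix a layer in $S$. The tiles in this layer over the first three quadrants are irregular, so by $(*)$ their footprints avoid $Q_4$. These footprints tile the complement of $Q_4$. Again by $(*)$, they include a footprint cutting $x=k$ and one cutting $y=k$. This contradicts Lemma~\ref{lem:ell}.
\end{proof}

\begin{proposition}\label{prop:necessary}
The conditions in Theorem~\ref{thm:main} are necessary.
\end{proposition}

\begin{proof}
Let $T$ be a fault-free tiling of $B$. Each direction has a plane, and a tile cutting that plane is long in that direction. Thus every side is at least $k$. The divisibility condition is Theorem~\ref{thm:debruijn}. Proposition~\ref{prop:tube} excludes (E1) when $u=2$.

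Now let $u=1$. If $B=[0,k]^d$, then any two tiles with different thin directions overlap. All tiles are therefore parallel, and $T$ has a fault. Otherwise write $B=B'\times[0,k]^e$, where all sides of $B'$ exceed $k$.

Each cell of $[0,k]^e$ determines a slice of $T$, which is a tiling of $B'$. A tile that is thin in a direction of $B'$ appears in every slice. Every other tile projects to a cube of side $k$ in $B'$. Thus the same subregion of $B'$ is tiled by such cubes in every slice. A bounded region has at most one tiling by translates of a cube, because its lexicographically first cell determines a tile. Hence all slices give the same tiling $T'$ of $B'$, and $T'$ is fault-free.

This is impossible when $B'$ is an interval. Propositions~\ref{prop:strip} and~\ref{prop:lowbox}, applied to $T'$, exclude (E2) and (E3).
\end{proof}

\section{Enlarging a fault-free tiling}\label{sec:enlarge}

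A \emph{block} in a tiling of type $(d,u)$ is a box with $d-u+1$ edges of length $k$ and $u-1$ edges of length $1$ that is the union of $k$ tiles. These tiles are thin in one of the long directions of the block. A block can be retiled with any of its long directions playing this role.

Lengthening a fault-free rectangle by inserting tiles is a standard device in the plane \cite{Golomb,Graham}. Our first lemma is its counterpart for bricks.

\begin{lemma}\label{lem:stretch}
Let $T$ be a fault-free tiling of type $(d,u)$ of a box with all sides at least $k$. Suppose some tile is thin in direction $i$; this is automatic if $n_i>k$. Then the box with $n_i$ replaced by $n_i+k$ has a fault-free tiling of the same type that contains a block.
\end{lemma}

\begin{proof}
If $n_i>k$ and no tile is thin in direction $i$, then $x_i=k$ is a fault. This proves the claim in the hypothesis.

Let $\tau$ be thin in direction $i$, with range $[t-1,t]$ in that direction. After a reflection we may assume $t<n_i$. Keep the tiles lying in $x_i\leq t-1$, and translate those lying in $x_i\geq t$ by $k$. Lengthen every remaining tile by $k$, and subdivide it as follows.
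\begin{itemize}
\item A long tile with range $[s,s+k]$ becomes two tiles, with ranges $[s,s+k]$ and $[s+k,s+2k]$.
\item A thin tile becomes $k+1$ thin tiles.
\end{itemize}
The last $k$ copies of $\tau$ form a block with range $[t,t+k]$. Retile this block by tiles that are long in direction $i$.

Every old tile has a copy with the same projection along direction $i$, so the planes in the other directions are still cut. A tile that cut $x_i=s$ with $s\leq t$ is still in its original position. A tile that cut $x_i=s$ with $s\geq t$ has a translate that cuts $x_i=s+k$. The remaining planes $x_i=t+1,\ldots,t+k-1$ are cut by the retiled block.
\end{proof}

We next add a dimension in which the brick gains a long edge.

\begin{lemma}\label{lem:longedge}
Let $T$ be a fault-free tiling of type $(d,u)$ of a box $B$ with all sides at least $k$. Then $B\times[0,k]$ has a fault-free tiling of type $(d+1,u)$. If $T$ contains a block, then for every $c\geq1$ the box $B\times[0,ck]$ has a fault-free tiling of type $(d+1,u)$ that contains a block.
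\end{lemma}

\begin{proof}
The tiles $\sigma\times[0,k]$ with $\sigma\in T$ form a fault-free tiling. If $\beta$ is a block of $T$, then $\beta\times[0,k]$ is a block of this tiling. Retile it by $k$ copies of $\beta$ that are thin in the new direction. These copies cut every plane of $B$ that was cut by a tile in $\beta$. A block on its own has a fault, so $T$ has a tile outside $\beta$, and its product with $[0,k]$ cuts all the new planes. The resulting tiling is fault-free and has a tile that is thin in the new direction. Apply Lemma~\ref{lem:stretch} $c-1$ times.
\end{proof}

For bars we also need to add a unit edge. The congruence used below extends the parity observation behind the $6\times6$ argument in \cite{Golomb}.

\begin{lemma}\label{lem:unitedge}
Let $B$ be a box of dimension at least $2$ with all sides at least $k$. If $B$ has a fault-free tiling $T$ by bars, then so does $B\times[0,n]$ for every $n\geq k$.
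\end{lemma}

\begin{proof}
A fault-free tiling by bars in dimension at least $2$ has a thin tile in every direction. By Lemma~\ref{lem:stretch}, we may therefore assume $k\leq n<2k$. Place a copy of $T$ in each of the $n$ layers.

Suppose $n>k$, and choose distinct bars $\tau,\tau'\in T$. Retile the blocks $\tau\times[0,k]$ and $\tau'\times[n-k,n]$ by bars in the new direction. Since $n<2k$, these bars cut all the new planes. Every bar of $T$ survives in some layer, so the old planes remain cut.

Suppose $n=k$. By Theorem~\ref{thm:debruijn}, some side of $B$ is divisible by $k$. Let $j$ be any other direction, and let $s_t$ be the number of bars of $T$ with range $[t,t+k]$ in direction $j$. The slab $t\leq x_j\leq t+1$ of $B$ has a multiple of $k$ cells, and a bar in another direction covers $0$ or $k$ of them. Hence
\[
s_t+s_{t-1}+\cdots+s_{t-k+1}\equiv0\pmod k,
\]
and by induction $k$ divides every $s_t$. Choose a bar $\tau$ in direction $j$. Some other bar has the same range, and so cuts the same planes. Retiling $\tau\times[0,k]$ by bars in the new direction therefore gives a fault-free tiling.
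\end{proof}

The last operation adds a side of length between $k$ and $2k$ when $u=1$. If all sides of a box are divisible by $k$, the planes $x_i=ck$ divide it into cubes, which we call \emph{aligned cubes}.

\begin{lemma}\label{lem:offset}
Let $T$ be a tiling of type $(d,1)$ of a box $B$ whose sides are divisible by $k$. Suppose that $T$ cuts every plane of the form $x_i=ck$, and that some aligned cube $Q\neq B$ is a block of $T$. Then, for $k<m<2k$, the box $B\times[0,m]$ has a fault-free tiling of type $(d+1,1)$ that contains a block.
\end{lemma}

\begin{proof}
Use $\sigma\times[m-k,m]$ for each tile $\sigma$ inside $Q$, and $\sigma\times[0,k]$ for each other tile of $T$. These tiles cut all planes $x_i=ck$ with $i\leq d$. Since $m<2k$, they also cut all planes in the new direction.

What remains consists of $m-k\geq1$ unit layers over each aligned cube. Each of these is a single tile, and together they cut the other planes of $B$. The box $Q\times[m-k,m]$ is a block.
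\end{proof}

\section{Tilings of the smallest boxes}\label{sec:small}

\begin{figure}[ht]
\centering
\newcommand{\tile}[4]{\filldraw[fill=gray!30,draw=black] (#1,#2) rectangle (#3,#4);}
\begin{tikzpicture}[scale=0.45]
\draw[gray] (0,0) grid (6,6);
\tile{0}{0}{3}{1}\tile{5}{0}{6}{3}\tile{3}{5}{6}{6}\tile{0}{3}{1}{6}
\tile{1}{1}{4}{2}\tile{1}{2}{2}{5}
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=0.45]
\tile{0}{0}{1}{3}\tile{0}{3}{1}{6}
\tile{1}{0}{4}{1}\tile{1}{4}{4}{5}\tile{1}{5}{4}{6}
\tile{1}{1}{2}{4}\tile{2}{1}{3}{4}\tile{3}{1}{4}{4}
\tile{4}{3}{5}{6}\tile{5}{3}{6}{6}
\tile{4}{0}{7}{1}\tile{4}{1}{7}{2}\tile{4}{2}{7}{3}
\tile{7}{0}{8}{3}\tile{8}{0}{9}{3}
\tile{6}{3}{9}{4}\tile{6}{4}{9}{5}\tile{6}{5}{9}{6}
\draw[very thick] (6,3) rectangle (9,6);
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=0.45]
\tile{0}{0}{1}{2}\tile{1}{0}{3}{2}\tile{3}{0}{4}{2}
\tile{4}{0}{6}{1}\tile{4}{1}{6}{3}\tile{4}{3}{6}{4}
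\tile{5}{4}{6}{6}\tile{3}{4}{5}{6}\tile{2}{4}{3}{6}
\tile{0}{5}{2}{6}\tile{0}{3}{2}{5}\tile{0}{2}{2}{3}
\tile{2}{2}{4}{4}
\end{tikzpicture}
\caption{Left: the packing in Lemma~\ref{lem:bars3} for $k=3$ and $a=b=6$. Middle: the planar tiling in Lemma~\ref{lem:slabs2} for $k=3$, with the aligned block outlined. Right: the planar tiling in Lemma~\ref{lem:266}.}
\label{fig:patterns}
\end{figure}

\subsection{Bars}

\begin{lemma}\label{lem:bars3}
If $k<a,b\leq2k$, then the $a\times b\times k$ box has a fault-free tiling by bars.
\end{lemma}

\begin{proof}
Let $k=2$. The boundary cells of the $a\times b$ rectangle form a cycle of even length. Use its two domino tilings, one in each layer, and fill the columns over the interior cells with dominoes in the third direction. Every line of the rectangle crosses the cycle, and there is at least one interior cell. So the tiling is fault-free.

Let $k\geq3$. In the rectangle $[0,a]\times[0,b]$, place the four disjoint bars
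\[
[0,k]\times[0,1],\quad [a-1,a]\times[0,k],\quad [a-k,a]\times[b-1,b],\quad [0,1]\times[b-k,b].
\]
They cut every line except $x=k$ when $a=2k$, and $y=k$ when $b=2k$. If $a=2k$, add the bar $[1,k+1]\times[1,2]$. If $b=2k$, add the bar $[1,2]\times[2,k+2]$. Because $k\geq3$, the added bars avoid the boundary cells and cut the missing lines (Figure~\ref{fig:patterns}, left). The cell $[2,3]^2$ remains uncovered.

Repeat this packing in all $k$ layers, and fill the columns over the uncovered cells with bars in the third direction.
\end{proof}

\begin{lemma}\label{lem:bars4}
If $k\leq n<2k$, then the $k\times k\times k\times n$ box has a fault-free tiling by bars.
\end{lemma}

\begin{proof}
Use coordinates $x,y,z,w$, and let $K=[0,k]^3$. Let $P$ and $P'$ be the sets of cells of $K$ with $y\leq1$ and with $x\leq1$, respectively. Then $R=P\cap P'$ is a $z$-bar. A single $x$-bar cuts every plane in the $x$-direction, and likewise for $y$ and $z$.

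Suppose $n=k$. Fill the columns over $K\setminus(P\cup P')$ with $w$-bars. In the first layer, tile $P$ by $x$-bars and $P'\setminus P$ by $z$-bars. In the other layers, tile $P'$ by $y$-bars and $P\setminus P'$ by $z$-bars. All four directions occur, so there is no fault.

Suppose $n>k$. Place $w$-bars with range $[n-k,n]$ over $P\setminus R$, and with range $[0,k]$ over $K\setminus P$. These cut all planes in the $w$-direction. Tile the remaining space as follows.
\begin{itemize}
\item In layers $1,\ldots,n-k$, the free region is $P$. Tile it by $x$-bars.
\item In layers $n-k+1,\ldots,k$, the free region is the $z$-bar $R$.
\item In layers $k+1,\ldots,n$, the free region is $P'\cup\bigl(K\setminus(P\cup P')\bigr)$. Tile $P'$ by $y$-bars and the rest by $z$-bars.
\end{itemize}
Each of the three ranges of layers is nonempty, so the tiling is fault-free.
\end{proof}

\subsection{Bricks with one unit edge}

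\begin{lemma}\label{lem:slabs1}
If $2k\leq n<3k$, then the $2k\times2k\times n$ box has a fault-free tiling of type $(3,1)$ that contains a block. For $n=2k$, this block may be taken to be an aligned cube.
\end{lemma}

\begin{proof}
Put $I=[0,k]$ and $J=[k,2k]$. The following four boxes have disjoint interiors, and each has a $k\times k$ cross-section perpendicular to the stated axis.
\[
\begin{array}{c|c|c}
\text{box}&\text{axis}&\text{range of the block}\\ \hline
{[0,2k]}\times J\times[0,k]&x&[1,k+1]\\
I\times[0,2k]\times[n-k,n]&y&[1,k+1]\\
J\times I\times[0,n]&z&[n-2k+1,n-k+1]\\
I\times I\times[0,n-k]&z&[n-2k,n-k]
\end{array}
\]
In each box, fill the stated range with a block of slabs that are long along the axis. Fill the rest with slabs perpendicular to the axis. The remaining regions are $J\times J\times[k,n]$ and the possibly empty $I\times J\times[k,n-k]$. Fill them with slabs perpendicular to the $z$-axis.

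The first three blocks cut $x=k$, $y=k$ and $z=n-k$. The fourth cuts every plane with $k\leq z<n-k$, because $n-2k<k$. The perpendicular slabs in the first three boxes cut, respectively, the planes with
\[
k<y<2k\ \text{ or }\ 0<z<k,\qquad 0<x<k\ \text{ or }\ n-k<z<n,\qquad k<x<2k\ \text{ or }\ 0<y<k.
\]
This accounts for every plane. When $n=2k$, the fourth block is the aligned cube $I^3$.
\end{proof}

\begin{lemma}\label{lem:slabs2}
Let $k<m<2k$. The $3k\times2k\times m$ box has a fault-free tiling of type $(3,1)$. The $2k\times2k\times2k\times m$ box has a fault-free tiling of type $(4,1)$ that contains a block.
\end{lemma}

\begin{proof}
For the second box, apply Lemma~\ref{lem:offset} to the tiling of the $2k\times2k\times2k$ cube from Lemma~\ref{lem:slabs1}.

For the first box, tile $[0,3k]\times[0,2k]$ as in the middle of Figure~\ref{fig:patterns}. Fill
\[
[1,k+1]\times[0,1],\quad [1,k+1]\times[k+1,2k],\quad [k+1,2k+1]\times[0,k],\quad [2k,3k]\times[k,2k]
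\]
with horizontal bars, and fill
\[
[0,1]\times[0,2k],\quad [1,k+1]\times[1,k+1],\quad [k+1,2k]\times[k,2k],\quad [2k+1,3k]\times[0,k]
\]
with vertical bars. The lines $x=k$, $x=2k$ and $y=k$ are cut, and the aligned square $[2k,3k]\times[k,2k]$ is a block. Lemma~\ref{lem:offset} applies.
\end{proof}

\begin{lemma}\label{lem:266}
For $k=2$, the $6\times6\times2$ box has a fault-free tiling of type $(3,1)$.
\end{lemma}

\begin{proof}
Tile $[0,6]^2$ by the square $[2,4]^2$ together with the images of
\[
[0,1]\times[0,2],\qquad [1,3]\times[0,2],\qquad [3,4]\times[0,2]
\]
under the four rotations about its center (Figure~\ref{fig:patterns}, right). The five $2\times2$ squares cut all ten lines. Replace each square by two horizontal slabs, and each domino by one upright slab. The upright slabs cut the middle plane.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first assemble the result for bars.

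\begin{proposition}\label{prop:bars}
Let $B$ be a box of dimension $d\geq3$ whose sides are all at least $k$, with some side divisible by $k$. If $d=3$, assume that at least two sides exceed $k$. Then $B$ has a fault-free tiling by bars. If all sides exceed $k$, the tiling can be chosen to contain a block.
\end{proposition}

\begin{proof}
Recall that Lemma~\ref{lem:stretch} applies to a fault-free tiling by bars in every direction.

Suppose at least two sides exceed $k$. We can choose three sides so that one is divisible by $k$ and the other two exceed $k$. Indeed, if some side equals $k$, take it as the first; otherwise take any side divisible by $k$. Lemmas~\ref{lem:bars3} and~\ref{lem:stretch} give a fault-free tiling of this three-dimensional box. Lemma~\ref{lem:unitedge} adds the remaining sides.

If at most one side exceeds $k$, then $d\geq4$. Start from Lemma~\ref{lem:bars4} and argue in the same way.

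Finally, suppose all sides exceed $k$. Shorten a side divisible by $k$ by $k$ units. The smaller box still satisfies the hypotheses, so it has a fault-free tiling. Applying Lemma~\ref{lem:stretch} to that tiling produces a block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:necessary}. Assume that $B$ satisfies the stated conditions. In particular, at most $u$ sides are not divisible by $k$, and these sides exceed $k$.

\smallskip\noindent\emph{The case $u\geq2$.}
Form a box $B'$ of dimension $u+1$ from all the sides not divisible by $k$, followed by the largest of the remaining sides. Then $B'$ has a side divisible by $k$, and every omitted side is divisible by $k$. If $u=2$, then at least two sides of $B'$ exceed $k$, because (E1) fails. By Proposition~\ref{prop:bars}, the box $B'$ has a fault-free tiling of type $(u+1,u)$.

If every omitted side equals $k$, add these sides using the first part of Lemma~\ref{lem:longedge}. Otherwise every side of $B'$ exceeds $k$, so its tiling may be chosen to contain a block. Then add the omitted sides using the second part of that lemma.

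\smallskip\noindent\emph{The case $u=1$.}
By Lemma~\ref{lem:longedge}, sides equal to $k$ can be added at the end. Let $s$ be the number of sides that exceed $k$. Since (E1) fails, $s\geq2$.

Suppose $s=2$. Since (E2) fails, both sides exceed $2k$, and one of them is divisible by $k$. Theorem~\ref{thm:graham} gives a fault-free tiling of the rectangle with these sides, unless $k=2$ and the rectangle is $6\times6$. In that case $B$ has a side equal to $2$, because $d\geq3$, and we start from Lemma~\ref{lem:266} instead.

Suppose $s\geq3$ and no side lies strictly between $k$ and $2k$. Choose three sides exceeding $k$, including the side not divisible by $k$ if there is one. Lemmas~\ref{lem:slabs1} and~\ref{lem:stretch} give a fault-free tiling of this box that contains a block. Lemma~\ref{lem:longedge} adds the other sides.

Finally, suppose $s\geq3$ and some side $m$ satisfies $k<m<2k$. All other sides are divisible by $k$. If $s=3$, then one of them is at least $3k$, because (E3) fails. Apply Lemma~\ref{lem:stretch} to the first tiling in Lemma~\ref{lem:slabs2}. If $s\geq4$, apply Lemmas~\ref{lem:stretch} and~\ref{lem:longedge} to the second tiling in Lemma~\ref{lem:slabs2}.
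\end{proof}

\section{Arbitrary bricks in large boxes}\label{sec:large}

Let $\mathcal B$ be as in Theorem~\ref{thm:large}, and let $L$ be the least common multiple of its edge lengths. Choose an edge length $a>1$. Since the edge lengths have greatest common divisor $1$, some edge length $b$ is not divisible by $a$.

\begin{lemma}\label{lem:replace}
If a box is tileable by $\mathcal B$, then it remains tileable when any of its sides are replaced by $L$.
\end{lemma}

\begin{proof}
It suffices to replace one side. The bricks that touch a facet perpendicular to this side tile that facet with their faces. Over each such face, stack copies of its brick up to length $L$.
\end{proof}

\begin{lemma}\label{lem:compositions}
Let $n$ be a sum of edge lengths, and let $c$ be an integer with $cL\geq n+2ab$. There are four compositions of $N=n+cL$ into edge lengths such that no integer $t$ with $0<t<N$ is a partial sum of all four.
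\end{lemma}

\begin{proof}
Fix a composition $\gamma$ of $n$ into edge lengths, and consider
\[
(\underbrace{a,\ldots,a}_{cL/a},\gamma)\qquad\text{and}\qquad
(b,\underbrace{a,\ldots,a}_{cL/a-b},\underbrace{b,\ldots,b}_{a-1},\gamma).
\]
In the range $0<t\leq cL-ab$, the partial sums of the first composition are divisible by $a$, and those of the second are not. The reversals of these two compositions likewise have no common partial sum in the range $n+ab\leq t<N$. By the hypothesis on $c$, the two ranges cover all $t$ with $0<t<N$.
\end{proof}

The first step of the next proof is a finite basis argument of the kind used by de Bruijn and Klarner \cite{dBK}.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Sort the tileable boxes by the residues of their sides modulo $L$. By Dickson's lemma, each class has finitely many minimal elements in the coordinatewise order. Let $C_0$ bound the sides of all these minimal boxes, and put
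\[
C=2C_0+2ab+4dL.
\]
A tileable box with sides $N_i\geq C$ then satisfies $N_i=n_i+c_iL$, where the box $n_1\times\cdots\times n_d$ is tileable and $n_i\leq C_0$. In particular, each $n_i$ is a sum of edge lengths, $c_i\geq4d$, and $c_iL\geq n_i+2ab$.

Divide the $i$th side into $c_i$ intervals of length $L$ followed by one interval of length $n_i$. This divides the box into a grid of smaller boxes, each of which is tileable by Lemma~\ref{lem:replace}.

Assign the numbers $q=1,\ldots,4d$ to the $d$ directions, four to each. If $q$ is assigned to direction $i$, let $U_q$ be the union of the grid boxes that lie in the $q$th interval in every direction other than $i$. Then $U_q$ has length $N_i$ in direction $i$ and length $L$ in the other directions. The boxes $U_q$ have disjoint interiors: since $d\geq3$, any two of them lie in different intervals in some direction assigned to neither.

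For every edge length $e$, a slice of $U_q$ of thickness $e$ in direction $i$ can be tiled by translates of one brick with edge $e$ in that direction. A composition of $N_i$ into edge lengths therefore gives a tiling of $U_q$. This tiling cuts $x_i=t$ whenever $t$ is not a partial sum of the composition.

Tile the four boxes $U_q$ in direction $i$ according to the four compositions of Lemma~\ref{lem:compositions}. Together they cut every plane in direction $i$. Tile all remaining grid boxes arbitrarily. The result is fault-free.
\end{proof}

\end{document}
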